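# The exact obstruction to orienting real Gromov–Witten theory in all genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgieva and Zinger oriented the moduli spaces of real stable maps to a real-orientable symplectic manifold of odd complex dimension, and proved that identifying a conjugate pair of nodes reverses these orientations. We determine all targets for which such a system of orientations exists. The criterion is given by a degree three class from the Smith sequence of the involution. It follows that the weakest previously known sufficient condition, due to Georgieva and Ionel, is necessary when $H_2(X;\mathbb Z)$ has no 2-torsion. It is not necessary in general: our theorem covers new projective manifolds in every odd dimension at least three.

## 1. Introduction

Let $(X,\omega,\phi)$ be a compact connected symplectic manifold of dimension $2n>0$ with an anti-symplectic involution. Put $F=X^\phi$, which may be empty, and $Q=X/\phi$.

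A *Real bundle* is a complex vector bundle $V$ with an antilinear involution covering $\phi$. Its fixed locus is a real vector bundle $V_{\mathbb R}\to F$. A complex line bundle $L$ gives a Real bundle
$$W(L)=L\oplus\phi^*\overline L,\qquad W(L)_{\mathbb R}\cong L|_F,\qquad \det W(L)\cong L\otimes\phi^*\overline L .$$

### 1.1. Known results

Georgieva and Zinger [GZ1] orient the compactified moduli spaces of real stable maps, in all genera, under two assumptions: $n$ is odd, and there is a Real line bundle $L$ with $\det TX\cong L^{\otimes2}$ and $w_2(TF)=w_1(L_{\mathbb R})^2$. The main theorem of [GZ2], Theorem 1.2, says that the immersion identifying two conjugate pairs of marked points is then orientation-reversing.

Georgieva and Ionel [GI] weakened the second assumption. Call $V$ *twisted real-orientable* if some complex line bundle $L\to X$ satisfies
$$\det V\cong L\otimes\phi^*\overline L\ \text{ as Real bundles},\qquad w_2(V_{\mathbb R})=w_2(L)|_F .$$
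The orientation comparisons of [GZ2] were extended to twisted real-orientable $TX$ in [GZ3]. To my knowledge this is the most general all-genus result, and no converse was known. Orientability over the locus of smooth domains was studied earlier in [Cr] and [GZ0].

### 1.2. The obstruction class

Let $\mathfrak o$ be an orientation of $V_{\mathbb R}$. It determines a positive section of $\det V_{\mathbb R}$. Denote by
$$\bar c(V,\mathfrak o)\in H^2(Q,F;\mathbb Z_2)$$
the mod 2 reduction of the primary obstruction to extending this section to a nowhere zero equivariant section of $\det V$.

The Smith exact sequence [DK, A.1.1], with $\mathbb Z_2$ coefficients, contains
$$H^2(X)\longrightarrow H^2(Q,F)\oplus H^2(F)\xrightarrow{\ \Delta\ }H^3(Q,F).$$
Define
$$\Theta(V,\mathfrak o)=\Delta\big(\bar c(V,\mathfrak o),\,w_2(V_{\mathbb R})\big)=t\smile\bar c(V,\mathfrak o)+\delta w_2(V_{\mathbb R}),$$
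where $t$ is the class of the double cover $X-F\to Q-F$.

Let $H_*^-(X)$ be the homology of the complex of integral chains $c$ with $\phi_*c=-c$. It is the homology of $(Q,F)$ with sign-twisted integer coefficients. Thus $\Theta$ can be evaluated on $H_3^-(X)$.

### 1.3. New results

A *real map* is a continuous equivariant map $u:\Sigma\to X$ from a compact Riemann surface with an antiholomorphic involution $\sigma$. The domain may be nodal and disconnected. Write $D_V$ for a real Cauchy–Riemann operator on $u^*V$, and set
$$\Lambda(u)=\det D_{TX}\otimes\mathcal T(\Sigma),\qquad \mathcal T(\Sigma)=\Lambda^{\rm top}\mathrm{Def}(\Sigma,\sigma)\otimes\Lambda^{\rm top}\mathfrak{aut}(\Sigma,\sigma)^* .$$
At a stable $J$-holomorphic map, $\Lambda(u)$ is the determinant of the virtual tangent space. A conjugate pair of marked points $(z^+,z^-)$ contributes the oriented plane $T_{z^+}\Sigma$, so we usually omit marked points.

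An *orientation system* is a choice of orientations of the lines $\Lambda(u)$ that is invariant under isomorphisms and continuous in families. The constructions of [GZ1] and [GI] are of this kind. As there, an orientation system orients the moduli spaces for every $J$, and so yields real Gromov–Witten invariants in all genera.

Suppose $u$ is obtained from $\tilde u$ by identifying $p$ with $p'$ and $\sigma p$ with $\sigma p'$. The node-identifying isomorphism of [GZ2, §1.2] is
$$\Lambda(\tilde u)\otimes\Lambda^2_{\mathbb R}\big(T_p\widetilde\Sigma\otimes_{\mathbb C}T_{p'}\widetilde\Sigma\big)\cong\Lambda(u)\otimes\Lambda^{\rm top}_{\mathbb R}T_{\tilde u(p)}X. \tag{1}$$
Here $p,p'$ are marked on the left, and complex vector spaces carry their complex orientations.

**Theorem A.** *The following are equivalent.*

- *(a) There is an orientation system on the real maps with connected domains.*
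- *(b) There is an orientation system on all real maps for which (1) is always orientation-reversing.*
- *(c) $n$ is odd, and $F$ has an orientation $\mathfrak o$ such that $\Theta(TX,\mathfrak o)$ vanishes on $H_3^-(X)$.*

*If $F$ is connected or empty, any two systems as in (b) differ by a sign depending only on the class $[u]\in H_2^-(X)$ and the parity of the arithmetic genus.*

The implication (c)⇒(b) extends [GZ2, Theorem 1.2], and (a)⇒(c) shows that its hypothesis is optimal. This necessity statement concerns orientation systems. The moduli space for one particular $J$, genus and degree can be orientable for other reasons, for instance by being empty.

Theorem A rests on a result for an arbitrary Real bundle $V\to X$ of rank $r\ge1$. Let $\mathcal O_V(u)$ be the two-element set of homotopy classes of isomorphisms $\det D_V\to\det D_{\mathbb C^r}$. A *section* of $\mathcal O_V$ is always continuous and invariant under isomorphisms. It is *coherent* if it is compatible with normalizing conjugate pairs of nodes, and *multiplicative* if it is compatible with disjoint unions; see Section 2.

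**Theorem B.**

1. *The following are equivalent: $\mathcal O_V$ has a section over the maps with connected domains; $\mathcal O_V$ has a coherent section; $V_{\mathbb R}$ has an orientation $\mathfrak o$ such that $\Theta(V,\mathfrak o)$ vanishes on $H_3^-(X)$.*
2. *A coherent multiplicative section exists if and only if $V_{\mathbb R}$ has an orientation $\mathfrak o$ with $\Theta(V,\mathfrak o)=0$.*
3. *Let $\mathfrak o$ be any orientation of $V_{\mathbb R}$. Let $\gamma$ be a loop of real maps whose family of domains is piecewise real-analytic, and let $[\gamma]\in H_3^-(X)$ be the class of its total space. The monodromy of $\mathcal O_V$ along $\gamma$ is $(-1)^{\langle\Theta(V,\mathfrak o),[\gamma]\rangle}$.*

**Theorem C.**

1. *If $V$ is twisted real-orientable, then $\Theta(V,\mathfrak o)=0$ for some $\mathfrak o$. Conversely, if $H_2(X;\mathbb Z)$ has no 2-torsion and $\Theta(V,\mathfrak o)$ vanishes on $H_3^-(X)$, then $V$ is twisted real-orientable.*
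2. *In every odd dimension $n\ge3$ there is a smooth real projective variety that satisfies Theorem A(c) and whose tangent bundle is not twisted real-orientable. For $n=3$ one can take a $\mathbb P^1$-bundle over an Enriques surface, and its real Gromov–Witten invariants are not all zero.*

The method is to trivialize a stabilization of $V$ over the 2-skeleton of $X$, and then compute the effect of crossing a 3-cell. For the converse, we realize enough 3-cycles by loops of connected nodal curves.

Relative determinants come from [GZ1], and stabilization by $W(L)$ from [GI]. The use of skeleta is modelled on relative spin structures [FOOO, Chapter 8]. Treating orientability as a bordism question is in the spirit of [JU].

## 2. Conventions and quoted results

**Chains.** Fix an equivariant triangulation of $X$ in which every invariant simplex is fixed pointwise. Let $Y$ be its 2-skeleton and $C_*$ its integral chain complex. Put
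$$A_*=\{c\in C_*:\phi_*c=-c\}=(1-\phi_*)C_* .$$
This complex computes $H^-_*(X)$. A cochain $a\in C^*(Q,F;\mathbb Z_2)$ is an invariant cochain on $X$ vanishing on $F$. The rule $(1-\phi_*)y\mapsto a(y)$ identifies $C^*(Q,F;\mathbb Z_2)$ with $\mathrm{Hom}(A_*,\mathbb Z_2)$.

The Smith sequence comes from the exact sequence of mod 2 cochains
$$0\to C^*(Q,F)\to C^*(X)\to C^*(Q,F)\oplus C^*(F)\to0,\qquad b\mapsto(b+\phi^*b,\ b|_F). \tag{2}$$
The class $\Theta$ is natural, additive under direct sums, and unchanged when $\mathfrak o$ is reversed on all of $F$.

For a real map $u$ into $Y$, write
$$c(u)=u_*[\Sigma]\in H_2(Y;\mathbb Z)\subset C_2 .$$
This is a cycle in $A_2$.

**Families.** Families of curves are locally pulled back from real versal deformations. They may acquire nodes of every kind. Near a parameter $t_0$ there are equivariant collapsing maps $r_t:\Sigma_t\to\Sigma_{t_0}$, continuous in $t$. In a family of real maps, $u_t$ is uniformly close to $u_{t_0}\circ r_t$. Hence
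$$u_t\simeq u_{t_0}\circ r_t\quad\text{equivariantly and continuously in $t$ near $t_0$.} \tag{3}$$

Nodes of a real map can always be smoothed, by composing with $r_t$. An invariant system of disjoint circles, on each of which the map is constant, can be pinched to nodes. Both operations are paths of real maps with unchanged image.

**Determinants.** We use the standard properties of determinant lines in [GZ2, §§2.2, 4.1, 4.2] and [GZ3, §§2, 3.1]. They form line bundles over families, including nodal families. They are compatible with bundle isomorphisms, direct sums and disjoint unions. If $\tilde u$ normalizes a conjugate pair of nodes $x^\pm$ of $u$, the difference of the values on the two branches at $x^+$ gives
$$\det D_V(\tilde u)\cong\det D_V(u)\otimes\Lambda^{\rm top}_{\mathbb R}V_{u(x^+)} . \tag{4}$$
Applying (4) to $V$ and to $\mathbb C^r$ gives a bijection $\mathcal O_V(\tilde u)\cong\mathcal O_V(u)$, continuous in families. Coherence refers to these bijections. Multiplicativity refers to the tensor product map $\mathcal O_V(u)\times\mathcal O_V(v)\to\mathcal O_V(u\sqcup v)$.

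A *doublet* is a curve $\Sigma_1\sqcup\Sigma_2$ whose two components are exchanged by $\sigma$. Restriction to $\Sigma_1$ gives complex orientations of the determinants. These define the *complex element* of $\mathcal O_V(u)$.

**The Georgieva–Zinger input.** For odd $k$, the lines $\det D_{\mathbb C^k}\otimes\mathcal T(\Sigma)$ have orientations, continuous in all families, with two properties.

- The node-identifying isomorphism is orientation-reversing.
- On a doublet with components of genus $g_0$, they differ from the complex orientation by $(-1)^{g_0+1+m}$, where $m$ is the number of points $z_i^-$ on $\Sigma_1$.

This is [GZ1, Theorem 1.3] and [GZ2, Theorem 1.2 and §1.3], applied to constant maps into the torus $(\mathbb C/\mathbb Z[i])^k$; see also [GZ3]. Unstable domains are handled by adding conjugate marked points, since these orientations are compatible with forgetting them.

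## 3. Orientations over the 2-skeleton

Fix $(V,\mathfrak o)$. Over the 1-skeleton choose an isomorphism of Real bundles
$$\tau:V\oplus W(\mathbb C)\to\mathbb C^r\oplus W(\mathbb C)$$
preserving the orientations of the real parts. It exists because $GL_{r+2}(\mathbb C)$ and $GL^+_{r+2}(\mathbb R)$ are connected.

For an oriented 2-simplex $e$, let $d(e)\in\mathbb Z$ be the first Chern number of $V\oplus W(\mathbb C)$ on $e$ relative to $\tau$. For $e\subset F$, let $w(e)\in\pi_1SO(r+2)=\mathbb Z_2$ be the obstruction to extending the real trivialization. Then $d$ and $w$ are cocycles, and $\phi^*d=-d$. Modulo 2 they represent $\bar c(V,\mathfrak o)$ and $w_2(V_{\mathbb R})$.

Choose a cochain $\ell\in C^2(X;\mathbb Z)$ with
$$d+\ell-\phi^*\ell=0,\qquad \ell|_F\equiv w\pmod 2. \tag{5}$$
These equations can be solved separately on each orbit of 2-simplices.

Let $L\to Y$ be the complex line bundle that is trivial over the 1-skeleton and has relative degrees $\ell$. The equations (5) say that the obstructions to extending $\tau$ vanish on the non-fixed and the fixed 2-simplices, respectively. So $\tau$ extends to an isomorphism of Real bundles
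$$\Psi:V|_Y\oplus W(L)\to\mathbb C^r\oplus W(\mathbb C).$$

By (5), $\delta\ell$ is invariant, and it is even on $F$. Its mod 2 reduction is therefore a cocycle $\zeta\in C^3(Q,F;\mathbb Z_2)$. By (2),
$$[\zeta]=\Theta(V,\mathfrak o),\qquad \zeta\big((1-\phi_*)y\big)=\ell(\partial y)\bmod 2. \tag{6}$$

Let $u$ be a real map into $Y$. Projection to the first summand identifies invariant sections of $u^*W(L)$ with all sections of $u^*L$. Thus $D_{W(L)}$ has even index, and its determinant has a complex orientation. The same holds for $W(\mathbb C)$. Cancelling these two oriented factors from the isomorphism of determinants induced by $\Psi$ defines
$$\theta^0(u)\in\mathcal O_V(u).$$

For $x\in F$, let $s_x$ be the constant map to $x$ from $\mathbb P^1$ with its standard real structure.

**Lemma 1.** *On real maps into $Y$, the section $\theta^0$ is continuous, coherent and multiplicative. On a doublet it equals $(-1)^{\deg u^*L|_{\Sigma_2}}$ times the complex element. The element $\theta^0(s_x)$ is the class of orientation-preserving isomorphisms $(V_{\mathbb R})_x\to\mathbb R^r$.*

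*Proof.* All ingredients are continuous in families. Multiplicativity holds because the cancelled factors have even index and complex orientations.

At a conjugate pair of nodes, the evaluation space in (4) for $W(L)$ is $L_{x^+}\oplus\overline L_{x^-}$. The complex orientations of the determinants are instead compatible with $L_{x^+}\oplus L_{x^-}$. So (4) has sign $-1$ for $W(L)$, and likewise for $W(\mathbb C)$. These signs cancel. Since $\Psi$ is complex linear at $x^+$, coherence follows.

On a doublet, $W(L)|_{\Sigma_1}=L|_{\Sigma_1}\oplus\sigma^*\overline{L|_{\Sigma_2}}$. The operator on the second summand is identified antilinearly with the operator on $L|_{\Sigma_2}$. The two orientations of $\det D_{W(L)}$ therefore differ by $(-1)^{\chi(L|_{\Sigma_2})}$. Dividing by the corresponding sign for $W(\mathbb C)$ and applying Riemann–Roch gives the stated sign.

For $s_x$, the operators are surjective and their kernels are the real parts of the fibers. The last claim holds because $\Psi$ preserves their orientations. ∎

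## 4. Crossing a 3-cell

Let $H:\Sigma\times[0,1]\to X$ be an equivariant homotopy between real maps $u_0,u_1$ into $Y$. Triangulate $\Sigma$ equivariantly, with the nodes among the vertices. After homotoping $u_0,u_1$ within $Y$, equivariant cellular approximation lets us take $H$ cellular. It then sweeps out a chain $z(H)\in A_3$ with
$$\partial z(H)=c(u_1)-c(u_0).$$

**Proposition 2.** *Parallel transport along $H$ takes $\theta^0(u_0)$ to $(-1)^{\zeta(z(H))}\theta^0(u_1)$.*

*Proof.* The 2-simplices of $\Sigma$ come in pairs $e_j,\sigma e_j$. Put $y_j=H_*(e_j\times[0,1])$, so that $z(H)=\sum_j(1-\phi_*)y_j$.

Choose a closed disc $D_j$ in the interior of $e_j$, and let $P_j=D_j\times[\frac13,\frac23]$. There is a self-map of the prism $e_j\times[0,1]$ that

- is the identity on the boundary,
- sends the complement of the interior of $P_j$ into the boundary, and
- sends the bottom and sides of $P_j$ to one point.

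Indeed, that complement is $S^2\times[0,1]$. On it, use a homotopy from the identity of $S^2$ to a map collapsing a disc, and then extend over $P_j$. This self-map is homotopic to the identity relative to the boundary. Precompose $H$ with these maps and their conjugates.

Now $H$ takes values in $Y$ outside the interiors of the boxes $P_j,\sigma P_j$. By Lemma 1, $\theta^0$ is preserved on $[0,\frac13]$ and $[\frac23,1]$.

On $[\frac13,\frac23]$, the homotopy factors through the curve $\Sigma'$ obtained by pinching all the circles $\partial D_j,\sigma\partial D_j$. The homotopy parameter and the pinching parameter give a square of real maps. Its sides at times $\frac13$ and $\frac23$ lie in $Y$. We may therefore compute the sign on $\Sigma'$.

Normalize the new nodes. We obtain one curve that stays in $Y$, together with a doublet of spheres for each $j$. By Lemma 1, only the doublets contribute.

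The $j$-th doublet is constant at time $\frac13$. At time $\frac23$ its spheres represent $\pm\partial y_j$ and $\mp\phi_*\partial y_j$ in $H_2(Y)$. The complex element is preserved by every homotopy in $X$. By Lemma 1 and the invariance of $\delta\ell$, this doublet contributes
$$(-1)^{\ell(\phi_*\partial y_j)}=(-1)^{\ell(\partial y_j)}.$$
Multiplying over $j$ and using (6) proves the claim. ∎

### Construction of coherent sections

Suppose $\Theta(V,\mathfrak o)$ vanishes on $H_3^-(X)$. Then $\zeta(z)$ depends only on $\partial z$. So there is a $\mathbb Z_2$-valued function $f$ on the cycles of $A_2$ with
$$f(c+\partial z)=f(c)+\zeta(z)\qquad(z\in A_3). \tag{7}$$
To construct $f$, choose its value on one cycle in each homology class.

Given any real map $u$, choose an equivariant homotopy to a map $u'$ into $Y$. Define
$$\theta(u)=\text{the transport of }(-1)^{f(c(u'))}\theta^0(u')\text{ to }u. \tag{8}$$
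By Proposition 2 and (7), this does not depend on $u'$ or on the homotopy.

For continuity at $t_0$, homotope $u_{t_0}$ to a map $u'$ into $Y$. By (3), the nearby maps are homotopic, as a family, to $u'\circ r_t$. These maps lie in $Y$ and all have cycle $c(u')$. So Lemma 1 gives continuity.

A homotopy of a nodal map lifts to its normalization, and normalization does not change $c(u')$. So Lemma 1 also gives coherence.

If $\Theta(V,\mathfrak o)=0$, take $f$ to be a cochain with $\delta f=\zeta$. Then $f$ is additive and $\theta$ is multiplicative. This proves the existence statements in Theorem B(1) and B(2).

### Proof of Theorem B(3)

By (3), we can cut the loop into arcs on each of which the family of maps is homotopic into $Y$. The loop is thus homotopic to a concatenation of families in $Y$ and homotopies with fixed domain between maps into $Y$.

Pieces of the first kind preserve $\theta^0$ and contribute no 3-chain. The chains $z(H)$ of the pieces of the second kind add up to a cycle representing $[\gamma]$. Apply Proposition 2. ∎

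## 5. Surgery on real maps

In this section all maps and paths take values in $Y$. Let $\sim$ be the equivalence relation generated by three moves:

- **(M1)** deformation along a path of real maps;
- **(M2)** identifying or normalizing a conjugate pair of nodes;
- **(M3)** adding or removing a *trivial doublet*, that is, a doublet of spheres on each of which the map is constant.

The relation is compatible with disjoint union. If the rest of the domain is nonempty, (M3) follows from the other moves: move the doublet until it meets the image of a non-real smooth point, attach it there, and smooth the nodes.

Let $F_1,\dots,F_k$ be the components of $F$. Write $s_i$ for $s_x$ with $x\in F_i\cap Y$. Its class does not depend on $x$.

**Lemma 3.** *We have $s_i\sqcup s_i\sim\emptyset$. If $c(u)=0$, then $u\sim\bigsqcup_i\nu_is_i$ for some $\nu_i\in\{0,1\}$.*

*Proof.* **Step 1: locally constant maps.** Let $\Sigma$ be smooth and $u$ locally constant. A two-sided circle in the interior of $\Sigma/\sigma$ lifts to a conjugate pair of circles. Pinching and normalizing them performs surgery on $\Sigma/\sigma$. Such surgeries reduce every compact surface to spheres, discs and projective planes.

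Spheres correspond to trivial doublets, and discs to the maps $s_i$. A projective plane corresponds to a conic without real points. It deforms to $s_i$ through the conics $x^2+y^2=tz^2$.

The Klein bottle can be surgered to two projective planes, and also to a sphere. Hence $s_i\sqcup s_i\sim\emptyset$. From now on we may work modulo the maps $s_i$.

**Step 2: hyperbolic nodes.** Suppose $u$ has a real node with two real branches, mapped to $F_i$. Let $\tilde u$ be its normalization at this node, with preimages $p,p'$. We claim that $\tilde u\sim u\sqcup s_i$.

Bubble off constant real spheres at $p$ and $p'$. Join them by a conjugate pair of nodes, and smooth that pair. This gives a constant genus one component with two real circles and one attaching point on each.

Deform this component through the curves
$$y^2=x\big((x-1)^2-t\big),\qquad \tfrac12\ge t\ge-\tfrac12,$$
with attaching points $(0,0)$ and $\infty$. For $t<0$ its quotient is a Möbius band. Surgery parallel to the boundary splits off a projective plane. What remains is a constant real sphere joining $p$ to $p'$. Smoothing one of its two nodes gives $u$ up to deformation. This proves the claim.

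**Step 3: pushing into the 1-skeleton.** Let $c(u)=0$, and smooth the domain. Choose small round discs about the barycenters of the 2-simplices of $Y$, equivariantly. After a homotopy, the preimage of each is a union of disjoint non-real discs, each mapped homeomorphically. To arrange this, make $u$ cellular and apply general position on one face of each conjugate pair.

Let $e$ be a non-fixed 2-simplex. Since $c(u)=0$, the discs over $e$ can be paired with opposite orientations. Identify the centers of each pair, identify their conjugates, and smooth. Each pair is replaced by an annulus whose boundary circles have degrees $1$ and $-1$ around the barycenter. The annulus can therefore be homotoped off the barycenter, inside the small disc and relative to its boundary. Perform the conjugate homotopy over $\phi e$.

Over a fixed 2-simplex with barycenter $x$, the discs come in pairs $D,\sigma D$. Add a copy of $s_x$, attach it at the two centers, and smooth. This replaces $D\cup\sigma D$ by an annulus $S^1\times[-1,1]$ on which $\sigma$ negates the second coordinate. The two boundary maps agree. Homotope the map linearly to the one independent of the second coordinate. It then misses $x$.

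The map now misses every barycenter, so it deforms equivariantly into the 1-skeleton.

**Step 4: maps into a graph.** After a small equivariant homotopy, choose a regular value inside each edge, equivariantly. The preimage of these points is a union of disjoint circles. If a circle is invariant, it lies over a fixed edge, and $\sigma$ preserves each of its sides.

Pinching all the circles therefore creates only conjugate pairs of nodes and hyperbolic nodes. Normalize them, using Step 2. Each resulting component maps into the star of a vertex. These stars contract equivariantly, so the map deforms to a locally constant one. Step 1 finishes the proof. ∎

The moves (M2) and (M3) are not paths. We next replace them by paths of connected curves of higher genus.

Let $p,p'$ be smooth points of $\Sigma$ with $p,p',\sigma p,\sigma p'$ distinct. Let $\alpha$ be a path in $Y$ from $u(p)$ to $u(p')$. Attach a sphere by its poles at $p,p'$, and map it to $\alpha$ through the height function. Attach the conjugate sphere as well. We call this *attaching a bridge*.

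Call $u$ *full* if $\Sigma$ is connected and $\pi_1(\Sigma)\to\pi_1(Y)$ is onto. Fullness is preserved by attaching bridges. It is preserved by deformations too, since collapsing maps are bijective on $\pi_0$ and onto on $\pi_1$. As $Y$ is a finite connected complex, any map with nonempty domain becomes full after finitely many bridges are attached. Call the result a *completion*.

**Lemma 4.** *Let $v_0\sim v_1$ have nonempty domains, and let $u_0,u_1$ be completions of them with the same arithmetic genus. For some $a\ge0$, attaching any $a$ further bridges to each of $u_0,u_1$ gives maps joined by a path of real maps into $Y$.*

*Proof.* We first show that attaching a bridge to a full map $u$ gives a deformation class independent of the bridge. Any two bridges extend over a smoothing of $u$, so we may assume $\Sigma$ is smooth.

An attaching point $p$ can be moved along any generic path in $\Sigma$, with $\alpha$ prolonged by the image of this path. The path may cross the real locus. In a real local coordinate, the crossing has $p=is$ and $\sigma p=-is$. Blowing up the origin of the total space separates these two sections. The result is a family of real maps with a constant real sphere bubble at $s=0$.

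We can therefore move both attaching points to prescribed positions. By fullness, moving one of them around a loop changes $\alpha$ to any prescribed homotopy class. This proves independence.

A bridge extends to nearby members of any family. So attaching a bridge defines an operation $T$ on deformation classes of full maps. Call two such classes $\xi,\xi'$ *stably equal* if $T^a\xi=T^b\xi'$ for some $a,b\ge0$.

Any two completions of a map are stably equal, as one sees by attaching both sets of bridges. This stable class is constant along paths, because completions extend to nearby maps. It is unchanged by (M2), because identifying two points is, up to deformation, attaching a constant bridge between them. It is then unchanged by (M3) between nonempty domains. Empty domains can be avoided by adding one trivial doublet throughout a sequence of moves.

Thus $T^a[u_0]=T^b[u_1]$ for some $a,b$. The operation $T$ raises the arithmetic genus by two, so $a=b$. ∎

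**Lemma 5.** *Every cycle in $A_2$ equals $c(u)$ for some real map $u$ into $Y$.*

*Proof.* Write the cycle as $\sum_j(e_j-\phi_*e_j)$, with oriented 2-simplices $e_j$. Take one oriented triangle for each of the terms $e_j$ and $-\phi_*e_j$, and let $\sigma$ exchange the two.

Over every edge of $Y$, the sides of these triangles cancel in pairs. Over non-fixed edges, choose such a pairing equivariantly. Over fixed edges, pair each side with its $\sigma$-image. Gluing the paired sides gives a closed oriented surface with an orientation-reversing involution and the required map. ∎

## 6. Necessity in Theorem B

Suppose $\mathcal O_V$ has a section over the maps with connected domains. Its values on the maps $s_x$ orient $V_{\mathbb R}$. Call this orientation $\mathfrak o$, and construct $\theta^0$ and $\zeta$ from it.

Given $z\in A_3$, write $z=\sum_j(1-\phi_*)e_j$ with oriented 3-simplices $e_j$. For each $j$, take a doublet whose first sphere maps to $\partial e_j$ with degree one and is constant on a disc. Let $v_z$ be the union of these doublets. Then $c(v_z)=\partial z$. Contracting the simplices gives a homotopy from trivial doublets to $v_z$. This homotopy sweeps out $z$ and is stationary on the chosen discs.

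### Proof of B(1)

Let $z$ be a cycle. By Lemma 3,
$$v_z\sim\bigsqcup_i\nu_i(z)\,s_i .$$

Let $\mathfrak o'$ be obtained by reversing $\mathfrak o$ on the components $F_i$ with $i\in I$. Construct $\theta'^{\,0}$ and $\zeta'$ from $\mathfrak o'$. By Lemma 1, the ratio $\theta'^{\,0}/\theta^0$ is multiplicative and invariant under $\sim$. Its value on $s_i$ is $-1$ exactly when $i\in I$. By Proposition 2, its value on $v_z$ is $(-1)^{\zeta(z)+\zeta'(z)}$. Therefore
$$\langle\Theta(V,\mathfrak o'),[z]\rangle=\langle\Theta(V,\mathfrak o),[z]\rangle+\sum_{i\in I}\nu_i(z). \tag{9}$$
Taking $I=\{i\}$ shows that each $\nu_i$ is a well-defined homomorphism $H_3^-(X)\to\mathbb Z_2$.

We claim that $\zeta(z)=0$ whenever all $\nu_i(z)$ vanish. We may assume $z\ne0$. Let $v^s$ be the homotopy above, from trivial doublets $v^0$ to $v^1=v_z$. Then $v^0\sim\emptyset\sim v^1$.

Complete $v^0$ by bridges attached inside the stationary discs. We obtain a homotopy $u^s$ with connected domain that sweeps out $z$. The map $u^1$ is also full, since $\pi_1(Y)=\pi_1(X)$. So $u^0,u^1$ are completions of $v^0,v^1$ with the same genus.

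Attach further bridges inside the stationary discs. By Lemma 4, we can then join $u^1$ back to $u^0$ by a path in $Y$. This closes the homotopy to a loop of maps with connected domains. Its monodromy is $(-1)^{\zeta(z)}$ by Lemma 1 and Proposition 2. Since a section exists, $\zeta(z)=0$.

Thus $\Theta(V,\mathfrak o)$ vanishes on $\bigcap_i\ker\nu_i$. By linear algebra over $\mathbb Z_2$, it agrees on $H_3^-(X)$ with $\sum_{i\in I}\nu_i$ for some $I$. By (9), the corresponding class $\Theta(V,\mathfrak o')$ vanishes on $H_3^-(X)$. Together with Section 4, this proves B(1). ∎

### Proof of B(2)

Let $\theta$ be coherent and multiplicative, and let $\mathfrak o$ be the orientation it defines. On maps into $Y$, the ratio $\theta/\theta^0$ is multiplicative and invariant under $\sim$. It equals $1$ on every $s_i$. By Lemma 3, it equals $1$ whenever $c(u)=0$.

By Lemma 5, the ratio is therefore $(-1)^{f(c(u))}$ for a homomorphism $f$ from the cycles of $A_2$ to $\mathbb Z_2$. Proposition 2, applied to $v_z$, gives $f(\partial z)=\zeta(z)$ for every $z\in A_3$.

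The cycles form a direct summand of $A_2$. So $f$ extends to a cochain with $\delta f=\zeta$, and $\Theta(V,\mathfrak o)=0$. ∎

## 7. Proof of Theorem A

**Odd $n$.** An element of $\mathcal O_{TX}(u)$ transfers the Georgieva–Zinger orientation of $\det D_{\mathbb C^n}\otimes\mathcal T(\Sigma)$ to $\Lambda(u)$. This identifies sections of $\mathcal O_{TX}$ with orientation systems.

The isomorphism (1) is the tensor product of (4) with an isomorphism depending only on the domains; see the proof of Theorem 1.2 in [GZ2, §4.4]. It reverses orientation for the trivial bundle. Hence it reverses orientation for $TX$ exactly when the section is coherent. The equivalence of (a), (b) and (c) follows from Theorem B(1).

**Even $n$.** We show that (a) fails. If it held, the maps $s_x$ would show that $F$ is orientable. By Lemma 1, $\mathcal O_{TX}$ would then be trivial over maps into $Y$. Since $\det D_{\mathbb C^{n-1}}\otimes\mathcal T$ is oriented, $\det D_{\mathbb C}$ would be orientable along every loop of maps into $Y$ with connected domains.

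Take a real map into $Y$ from a smooth connected curve, for example a smoothing of a completion. Attach constant elliptic tails $E=\mathbb C/\mathbb Z[i]$ at a non-real point $p$ and at $\sigma p$. Move $p$ to $\sigma p$, crossing the real locus as in Lemma 4 if necessary. Exchanging the tails closes this path to a loop.

The tails contribute the summand $H^1(E,\mathcal O_E)\cong\mathbb C$ to $\operatorname{coker}D_{\mathbb C}$. The monodromy is complex conjugation on this summand. It is trivial on the rest of the cokernel and on the kernel. So it reverses the orientation of $\det D_{\mathbb C}$, a contradiction.

**Uniqueness.** Let $F$ be connected or empty, and let $\epsilon$ be the ratio of two systems as in (b). It is homotopy invariant, and on nonempty maps into $Y$ it is invariant under $\sim$.

Let $u,u'$ be maps into $Y$ with the same class in $H_2^-(X)$ and the same genus parity. Adding the null-homotopic doublets $v_z$ changes neither $\epsilon$ nor this parity. So we may assume $c(u)=c(u')$. Choose $v$ with $c(v)=-c(u)$.

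Applying Lemma 3 in two ways to $u\sqcup v\sqcup u'$ gives $u\sim u'$ or $u\sim u'\sqcup s_1$. The moves preserve genus parity, whereas adding $s_1$ changes it. Hence $u\sim u'$ and $\epsilon(u)=\epsilon(u')$. ∎

The comparison with complex orientations in [GZ2, §1.3] also extends.

**Corollary 6.** *For the system constructed in (8), there is a function $\varepsilon:H_2(X;\mathbb Z)\to\mathbb Z_2$ such that, on doublets, the orientation differs from the complex orientation by*
$$(-1)^{g_0+1+m+\varepsilon(u_*[\Sigma_1])}.$$

*Proof.* Homotope $u$ into $Y$ and put $b=u_*[\Sigma_1]\in C_2$. By Lemma 1, the sign relative to the trivial bundle has exponent $f(b-\phi_*b)+\ell(\phi_*b)$. By (6) and (7), this depends modulo 2 only on the homology class of $b$. ∎

## 8. Proof of Theorem C

### 8.1. Targets without 2-torsion

For a line bundle $L$ on all of $X$, the pair $(\bar c,w_2)$ of $W(L)$ is the image of $c_1(L)\bmod 2$ under (2). Hence
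$$\Theta(W(L))=0. \tag{10}$$
A twisted real-orientable bundle, with the induced orientation, has the same pair $(\bar c,w_2)$ as some $W(L)$. This proves the first claim of C(1).

Conversely, suppose $\zeta$ vanishes on the cycles of $A_3$. Then $\partial z\mapsto\zeta(z)$ is a homomorphism $\partial A_3\to\mathbb Z/2\mathbb Z\subset\mathbb R/2\mathbb Z$. It extends to $A_2$ because $\mathbb R/2\mathbb Z$ is divisible. The extension lifts to $\mathbb R$ because $A_2$ is free. Composing with $1-\phi_*$ gives $b\in C^2(X;\mathbb R)$ with
$$\phi^*b=-b,\qquad \delta b\equiv\delta\ell\pmod{2\mathbb Z}.$$

The integral cocycle $(\delta\ell-\delta b)/2$ represents a torsion class. The torsion subgroups of $H^3(X;\mathbb Z)$ and $H_2(X;\mathbb Z)$ are isomorphic, so this class has odd order $q$. Choose an integral cochain $k_0$ with $q(\delta\ell-\delta b)=2\delta k_0$, and set $k=k_0-\frac{q-1}{2}\ell$. Then
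$$\delta(\ell-2k)=q\,\delta b .$$

Apply $1+\phi^*$. Since $\delta\ell$ is invariant and $b$ is anti-invariant, we find that
$$\ell'=\ell-k-\phi^*k$$
is a cocycle. It also satisfies (5).

The line bundle $L'$ defined by $\ell'$ therefore extends over $X$, and $V\oplus W(L')$ is trivial over $Y$. In particular $w_2(V_{\mathbb R})=w_2(L')|_F$. The Real trivialization of $\det(V\oplus W(L'))$ extends from $Y$ to $X$, since $\mathbb C^*$ and $\mathbb R^*$ have no homotopy groups in degrees at least two. Thus the dual of $L'$ shows that $V$ is twisted real-orientable. ∎

**Corollary 7.** *Let $X\subset\mathbb P^{n+1}$ be a smooth hypersurface of degree $a$ with real coefficients, where $n\ge3$ is odd. Then $X$ has an orientation system if and only if $a\equiv1\pmod4$.*

Sufficiency follows already from [GZ1]; necessity is the new part.

*Proof.* By the Lefschetz theorem, $H_2(X;\mathbb Z)=\mathbb Z$ and every complex line bundle is some $\mathcal O(k)$. By Theorems A and C(1), it suffices to decide when $TX$ is twisted real-orientable.

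The determinant condition is $2k=n+2-a$, which requires $a$ odd. Let $x=w_1(\mathcal O(1)_{\mathbb R})$. For odd $a$ we have $x^n[F]=1$, so $x^2\ne0$. We also have $w(TF)=(1+x)^{n+1}$. The condition on $w_2$ becomes $(n+1)/2\equiv k\pmod2$, that is, $a\equiv1\pmod4$. ∎

### 8.2. New projective targets

**An Enriques surface.** Use coordinates $(x_1,x_2,x_3,y_1,y_2,y_3)$ on $\mathbb P^5$. Three general quadrics of the form $q(x)+q'(y)$ cut out a K3 surface $Z$ on which $\iota(x,y)=(x,-y)$ acts freely. The quotient $S=Z/\iota$ is an Enriques surface [B, Chapter VIII].

Take the quadrics to be a small general real perturbation of
$$\sum_i x_i^2-\sum_i y_i^2,\qquad x_1x_2,\qquad x_2^2+x_3^2+y_2^2+y_3^2-\tfrac12x_1^2 .$$
Before perturbation, every real solution has $x_1\neq0$. Setting $x_1=1$, the solutions are
$$x_2=0,\qquad x_3^2+y_2^2+y_3^2=\tfrac12,\qquad y_1=\pm\sqrt{1+x_3^2-y_2^2-y_3^2}.$$
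These are two transversally cut spheres, exchanged by $\iota$. There is no point with $\iota z=\bar z$, because the first quadric is positive definite for $x$ real and $y$ imaginary. Both properties survive a small perturbation.

So the real locus of $S$ is a sphere $F_S$. The quotient $Q_S=S/\mathrm{conj}$ is a closed oriented 4-manifold. The space $Z/\mathrm{conj}$ is simply connected, since $Z$ is simply connected and conjugation has fixed points. The involution $\iota$ acts freely on it, with quotient $Q_S$. Hence the projection $p:S\to Q_S$ induces an isomorphism of fundamental groups, both of order two.

**Two groups.** Consider the exact sequence $0\to A_*\to C_*(S)\to C_*(Q_S)\to0$. Since $H_3(S;\mathbb Z)=0$ and $p$ has degree two, it gives
$$H_3^-(S)\cong\mathbb Z_2. \tag{11}$$
The branch locus of a double cover is null-homologous mod 2. So there is an exact sequence
$$0\to H^2(F_S;\mathbb Z_2)\xrightarrow{\delta}H^3(Q_S,F_S;\mathbb Z_2)\to H^3(Q_S;\mathbb Z_2)\to0. \tag{12}$$
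Both outer groups have order two, so the middle group has order four.

Every Real line bundle on $S$ has trivial real part. Thus $\Theta$ is a homomorphism from the group of Real line bundles to the middle group of (12). We show that it is onto.

First, $F_S$ is a Lagrangian sphere, so $F_S\cdot F_S=-2$. Its class is therefore not divisible by two modulo torsion. Hence some complex line bundle $L$ has odd degree on $F_S$. By (10),
$$\Theta(L\otimes\phi^*\overline L)=\delta\big(w_2(L)|_{F_S}\big).$$
This generates the subgroup on the left of (12).

Second, let $a$ be a cocycle generating $H^3(Q_S;\mathbb Z)\cong H_1(Q_S;\mathbb Z)=\mathbb Z_2$. Its mod 2 class is nonzero. Under Poincaré duality, $p^*$ is the transfer on $H_1$. The transfer is zero, because its composition with the isomorphism $p_*$ is multiplication by two. So $p^*a=\delta\lambda$ for an integral cochain $\lambda$ on $S$.

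Over the 2-skeleton of $S$, let $L_\lambda$ have relative degrees $\lambda$, and put $M=L_\lambda\otimes\phi^*\overline{L_\lambda}$. The relative degrees $\lambda-\phi^*\lambda$ of $M$ form a cocycle, and all cells of higher dimension are non-fixed. So $M$ extends to a Real line bundle on $S$. By (2),
$$\Theta(M)=[a\bmod 2]+\delta[\lambda|_{F_S}\bmod 2].$$
This maps to the generator on the right of (12), proving surjectivity.

By (11) and (12), some nonzero class $\kappa\in H^3(Q_S,F_S;\mathbb Z_2)$ vanishes on $H_3^-(S)$. Choose a Real line bundle $N$ with
$$\Theta(TS)+\Theta(N)=\kappa .$$

The bundle $N$ has a holomorphic structure compatible with its conjugation. To see this, choose a conjugation-invariant $\bar\partial$-operator on $N$. Its $(0,2)$-curvature is $\bar\partial$-exact because $H^{0,2}(S)=0$. Subtracting an invariant primitive makes the operator integrable.

**The threefold.** Let
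$$\pi:X=\mathbb P(\mathcal O\oplus N)\to S .$$
This is a smooth real projective threefold with connected real locus $S^2\times S^1$. Equip it with an anti-invariant Kähler form.

Let $H$ be the dual of the tautological line bundle. The Euler sequence gives an isomorphism of topological Real bundles
$$TX\oplus\mathbb C\cong\pi^*TS\oplus H\oplus(H\otimes\pi^*N).$$
The bundles $H\oplus(H\otimes\pi^*N)$ and $H\oplus H\oplus\pi^*N$ have the same determinant. Their real parts are stably isomorphic, because $N_{\mathbb R}$ is trivial. So they have the same class $\Theta$. Since $H\oplus H\cong W(H)$, equation (10) gives
$$\Theta(TX)=\pi^*\kappa .$$

By naturality this class vanishes on $H_3^-(X)$, so $X$ satisfies Theorem A(c). The class is nonzero because $\pi$ has an equivariant section. It does not depend on the orientation, as the real locus is connected. By Theorem C(1), $TX$ is not twisted real-orientable.

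For odd $n>3$, take $X\times(\mathbb C/\mathbb Z[i])^{n-3}$. With the product orientation its class $\Theta$ is pulled back from $X$, so (c) holds. A twisted real orientation of the product would restrict to one of $TX$ on $X\times\{0\}$, so none exists.

**A nonzero invariant.** Let $B$ be the fiber class of the threefold $X$. A real stable map of genus zero and degree $B$ covers a fiber over a point of $F_S$ with degree one. Such maps are unobstructed, since $TX$ restricts to $\mathcal O(2)\oplus\mathcal O^{\oplus2}$ on a fiber. Evaluation at $z_1^+$ identifies the moduli space with one conjugate pair of marked points with the connected manifold $\pi^{-1}(F_S)$.

Let $\alpha\in H^2(S;\mathbb Z)$ be Poincaré dual to $F_S$. For any orientation system,
$$\big\langle\pi^*\alpha\smile c_1(H)\big\rangle^{\phi}_{0,B}=\pm\,F_S\cdot F_S\ne0 .$$
This completes the proof of Theorem C. ∎

This threefold also separates parts (1) and (2) of Theorem B: $\mathcal O_{TX}$ has coherent sections, but none of them is multiplicative.
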